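\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vr}{\varepsilon}
\newcommand{\ou}{\overline{u}}
\newcommand{\uu}{\underline{u}}

\title{\bf A short proof of existence for Choquard equations with Hardy-Littlewood-Sobolev critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Gao and Yang for the Dirichlet problem
$$
-\Delta u=\big(|x|^{-\mu}\ast u^{2_\mu^*}\big)u^{2_\mu^*-1}+\lambda u^q\quad\mbox{in }\Omega,
$$
where $\Omega\subset\R^N$ is smooth and bounded, $2^*_\mu=\frac{2N-\mu}{N-2}$ and $1<q<\frac{N+2}{N-2}$. The proof combines a direct minimization with one tangent line inequality, and it covers their two theorems on nonlocal perturbations at the same time. For $N=3$ and $2<q\le3$ the original statement needs a correction: on a ball there is no positive solution for small $\lambda$. We also prove their concave-convex theorem without regularity theory for the nonlocal equation.
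\end{abstract}

\section{\large Introduction and main results}

Let $\Omega$ be a smooth bounded domain of $\R^N$, $N\ge3$, and let $2^*=\frac{2N}{N-2}$. For $1<q<2^*-1$, Brezis and Nirenberg \cite{BN} found a positive solution of
$$
-\Delta u=u^{2^*-1}+\lambda u^q,\qquad u\in H^1_0(\Omega),
$$
for every $\lambda>0$ if $N\ge4$ or $q>3$, and for large $\lambda$ otherwise. Ambrosetti, Brezis and Cerami \cite{ABC} treated the concave case $0<q<1$.

This paper concerns the nonlocal counterpart
\begin{equation}\label{P1}
-\Delta u=\big(|x|^{-\mu}\ast u^{p}\big)u^{p-1}+\lambda u^q,\qquad u\in H^1_0(\Omega),
\end{equation}
where $0<\mu<N$, $p=2^*_\mu=\frac{2N-\mu}{N-2}$, and $u$ is extended by zero outside $\Omega$. Equations of this kind go back to models of Pekar and Choquard; see the survey \cite{MS}. We put
$$
\cB(f,g)=\int_{\R^N}\int_{\R^N}\frac{f(x)g(y)}{|x-y|^\mu}\,dxdy,\qquad \tau=\frac{2N}{2N-\mu},
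$$
so that $p\tau=2^*$. Our proof rests on two classical results, both found in \cite{LL}.

\begin{Prop}[Sharp Sobolev and Hardy-Littlewood-Sobolev inequalities]\label{HLS}
Let $U_0(x)=(1+|x|^2)^{-\frac{N-2}{2}}$. There are constants $S,C(N,\mu)>0$ such that
$$
S|u|_{2^*}^2\le|\nabla u|_2^2,\qquad |\cB(f,g)|\le C(N,\mu)|f|_\tau|g|_\tau
$$
for $u\in D^{1,2}(\R^N)$ and $f,g\in L^\tau(\R^N)$, with equality for $u=U_0$ and $f=g=U_0^p$.
\end{Prop}

\begin{Prop}[Brezis-Lieb lemma \cite{BL}]\label{BL}
Let $\nu$ be a measure and $1\le\gamma<\infty$. If $f_n$ is bounded in $L^\gamma(\nu)$ and $f_n\to f$ a.e., then $\int|f_n|^\gamma d\nu=\int|f|^\gamma d\nu+\int|f_n-f|^\gamma d\nu+o(1)$.
\end{Prop}

Gao and Yang studied a linear perturbation in \cite{GY0} and problem \eqref{P1} in \cite{GY}. They use the Mountain Pass Theorem, a local Palais-Smale condition, and expansions of double integrals of a cut-off extremal. The same scheme has recently been applied to polyharmonic operators \cite{AG}. On $\R^N$, Li and Ma \cite{LM} use subcritical approximation and a Poho\v zaev constraint. Linear perturbations in dimension three are analysed in \cite{Ga}.

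Our first theorem is the main existence theorem \cite[Theorem 1.3]{GY}, with one correction that is explained below.

\begin{thm}\label{T1}
Let $1<q<2^*-1$. Problem \eqref{P1} has a positive solution in each of the following cases:
\begin{itemize}
\item[(1)] $N\ge4$, or $N=3$ and $q>3$, and $\lambda>0$ is arbitrary;
\item[(2)] $N=3$, $q\le3$, and $\lambda$ is large.
\end{itemize}
\end{thm}

The same proof gives \cite[Theorems 1.4 and 1.5]{GY} in full. These concern the problems
\begin{align}
-\Delta u&=\big(|x|^{-\mu}\ast u^{p}\big)u^{p-1}+\lambda\big(|x|^{-\mu}\ast u^{q}\big)u^{q-1},& u&\in H^1_0(\Omega),\label{P2}\\
-\Delta u&=u^{2^*-1}+\lambda\big(|x|^{-\mu}\ast u^{q}\big)u^{q-1},& u&\in H^1_0(\Omega).\label{P3}
\end{align}

\begin{thm}\label{T2}
Let $1<q<p$. Problems \eqref{P2} and \eqref{P3} have positive solutions in each of the following cases:
\begin{itemize}
\item[(1)] $N>\frac{2(q+1)-\mu}{q-1}$ and $\lambda>0$ is arbitrary;
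\item[(2)] $N\le\frac{2(q+1)-\mu}{q-1}$ and $\lambda$ is large.
\end{itemize}
\end{thm}

In \cite[Theorem 1.3]{GY}, solvability of \eqref{P1} for all $\lambda>0$ is asserted when
$$
N>\max\Big\{\min\Big\{\tfrac{2(q+3)}{q+1},\,2+\tfrac{\mu}{q+1}\Big\},\,\tfrac{2(q+1)}{q}\Big\},
$$
that is, when $N\ge4$, or $N=3$ and $q>2$. So Theorem \ref{T1} contains that statement except for $N=3$, $2<q\le3$ and $\lambda$ not large. This exception cannot be removed.

\begin{thm}\label{T3}
Let $N=3$, $1<q\le3$, and let $\Omega$ be strictly star-shaped, for instance a ball. There is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, the only nonnegative solution of \eqref{P1} is $u=0$.
\end{thm}

The discrepancy comes from the last step of Case 1 in \cite[Lemma 2.5]{GY}, which needs a maximum in place of the inner minimum above. One could also read the powers in \eqref{P1} as odd functions and admit sign-changing solutions. Under that reading we neither prove nor disprove existence in the exceptional range. The argument of \cite{GY} does not settle it either, since its energy estimate would give a positive solution by Lemma \ref{Lmin} below. For a related local problem on the ball, see \cite{SWY}.

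Finally we recover \cite[Theorem 1.6]{GY}, on the problem
\begin{equation}\label{P4}
-\Delta u=f_\lambda(u):=\big(|x|^{-\mu}\ast u^{p}\big)u^{p-1}+u^s+\lambda u^q,\qquad u\in H^1_0(\Omega).
\end{equation}

\begin{thm}\label{T4}
Let $0<q<1<s<2^*-1$. There is $\Lambda\in(0,\infty)$ such that
\begin{itemize}
\item[(1)] for $\lambda>\Lambda$, problem \eqref{P4} has no positive solution;
\item[(2)] for $0<\lambda<\Lambda$, it has a minimal positive solution, which increases with $\lambda$;
\item[(3)] for $0<\lambda<\Lambda$, it has at least two positive solutions.
\end{itemize}
\end{thm}

The two results of \cite{GY} on infinitely many solutions are not considered here.

The proof of Theorems \ref{T1} and \ref{T2} uses no minimax theorem, no Palais-Smale sequence and no cut-off function, and it evaluates no double integral. The main simplification is Lemma \ref{Ltest}. We subtract a constant from the extremal and bound the critical term from below by its tangent at the extremal. The Euler-Lagrange equation turns the nonlocal error into a multiple of the tail of the Dirichlet integral. The perturbation is then estimated by scaling alone.

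Several ingredients are borrowed. Test functions of this shape go back to Aubin \cite{Au}. Direct minimization below the critical level follows Lieb's argument in \cite[Lemma 1.2]{BN}; see \cite{SWW} for its use on a Nehari set. Lemma \ref{Lsplit} is known \cite{Ac,GY0}, and we include a short proof. Theorem \ref{T3} follows the plan of \cite[Theorem 2.4]{BN}, with an additional level set estimate for the nonlocal term. Theorem \ref{T4} follows the plan of \cite{ABC}, but the comparison of $C^1$ and $H^1$ minimizers is replaced by cutting at a supersolution, an idea used for local problems by Alama \cite{Al}.

\medskip
We use the following notation.

\noindent$\bullet$ $\langle u,v\rangle=\int\nabla u\cdot\nabla v$, $\|u\|^2=\langle u,u\rangle$, and $|\cdot|_\gamma$ is the $L^\gamma$ norm.

\noindent$\bullet$ $D_\gamma(u)=\cB(|u|^\gamma,|u|^\gamma)$, $D=D_p$ and $u_+=\max\{u,0\}$.

\noindent$\bullet$ $C,C_1$ denote positive constants, and $\overline{B_\delta}\subset\Omega$ is a fixed ball centred at $0$. Solutions are weak solutions.

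\medskip
Section 2 contains the whole proof of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section 3 and Theorem \ref{T4} in Section 4.

\section{\large Perturbation with a superlinear local or nonlocal term}

We treat the three problems together. Their energy on $H^1_0(\Omega)$ is
$$
J(u)=\frac12\|u\|^2-\frac1kK(u)-\frac\lambda rP(u),
$$
with the following data.
$$
\begin{array}{c|cc|ccc}
&K(u)&k&P(u)&r&\sigma\\ \hline
\eqref{P1}&D(u)&2p&|u|_{q+1}^{q+1}&q+1&N-(N-2)(q+1)/2\\
\eqref{P2}&D(u)&2p&D_q(u)&2q&2N-\mu-(N-2)q\\
\eqref{P3}&|u|_{2^*}^{2^*}&2^*&D_q(u)&2q&2N-\mu-(N-2)q
\end{array}
$$
The functionals $K$ and $P$ are $C^1$ and homogeneous of degrees $k,r>2$. By Rellich's theorem and Proposition \ref{HLS}, $P$ is weakly sequentially continuous. The scaling $u\mapsto\vr^{\frac{2-N}2}u(\cdot/\vr)$ preserves $\|u\|$ and $K(u)$, and it multiplies $P(u)$ by $\vr^\sigma$. In each row, case (1) of the corresponding theorem is exactly the condition $\sigma<N-2$.

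Let $U$ be the positive multiple of $U_0$ with $\|U\|^2=K(U)=:A$. By Proposition \ref{HLS},
\begin{equation}\label{sharp}
K(u)\le A^{1-k/2}\|u\|^k\qquad\mbox{for all }u\in D^{1,2}(\R^N),
\end{equation}
with equality for $U_\vr=\vr^{\frac{2-N}2}U(\cdot/\vr)$. Put
$$
h(t)=A\Big(\frac{t^2}2-\frac{t^k}k\Big),\qquad c_*=\max_{t\ge0}h(t)=h(1).
$$

For $u\ne0$, the function $t\mapsto J(tu)$ increases up to a point $t_u>0$ and then decreases. Moreover, $t_u$ is the only $t>0$ for which $tu$ lies in
$$
\cN=\{u\in H^1_0(\Omega)\setminus\{0\}:\ \|u\|^2=K(u)+\lambda P(u)\}.
$$
We set $c=\inf_\cN J$.

\begin{lem}\label{Lsplit}
If $u_n\rightharpoonup u$ in $H^1_0(\Omega)$ and $u_n\to u$ a.e., then $K(u_n)=K(u)+K(u_n-u)+o(1)$.
\end{lem}

\begin{proof}
For the local term this is Proposition \ref{BL}. For $K=D$, write $(u\otimes v)(x,y)=u(x)v(y)$ and $d\nu=|x-y|^{-\mu}dxdy$, so that $D(u)=\int|u\otimes u|^pd\nu$. With $v_n=u_n-u$, Proposition \ref{BL} applied to $u_n\otimes u_n$ gives
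$$
D(u_n)=D(u)+\int|v_n\otimes v_n+u\otimes v_n+v_n\otimes u|^pd\nu+o(1).
$$
The sequence $|v_n|^p$ is bounded in $L^\tau$ and tends to $0$ a.e., hence weakly. So $\int|u\otimes v_n|^pd\nu=\cB(|u|^p,|v_n|^p)\to0$, and the two mixed terms tend to $0$ in $L^p(\nu)$.
\end{proof}

\begin{lem}\label{Lmin}
If $c<c_*$, then $c$ is attained at a positive solution.
\end{lem}

\begin{proof}
On $\cN$ we have $J(u)\ge(\frac12-\frac1{\min\{k,r\}})\|u\|^2$ and $\|u\|^2\le C(\|u\|^k+\|u\|^r)$. So a minimizing sequence $u_n\in\cN$ is bounded and stays away from $0$. We may assume that $u_n\ge0$, that $u_n\to u$ weakly and a.e., and that $\|u_n-u\|^2\to a^2A$ with $a\ge0$. Since $J(u_n)\ge J(tu_n)$, Lemma \ref{Lsplit} and \eqref{sharp} give
\begin{equation}\label{ray}
c\ge J(tu)+h(at)\qquad\mbox{for all }t\ge0.
\end{equation}
Suppose that $a>0$. Taking $t=1/a$ gives $J(u/a)\le c-c_*<0$, so $u\ne0$ and $t_u<1/a$. Then $J(t_uu)\ge c$ and $h(at_u)>0$, which contradicts \eqref{ray}. Hence $u_n\to u$ strongly, $u\in\cN$ and $J(u)=c$.

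The constraint $Q(u)=\|u\|^2-K(u)-\lambda P(u)$ satisfies
$$
Q'(u)u=(2-k)K(u)+(2-r)\lambda P(u)<0.
$$
So $J'(u)=\zeta Q'(u)$ for a Lagrange multiplier $\zeta$, and $J'(u)u=0$ forces $\zeta=0$. The strong maximum principle gives $u>0$.
\end{proof}

Our test function is $w_\vr=(U_\vr-U_\vr(\delta))_+\in H^1_0(\Omega)$, where $U_\vr(\delta)$ is the value of $U_\vr$ on $\partial B_\delta$.

\begin{lem}\label{Ltest}
There are $\vr_0,C,C_1>0$ such that, for $0<\vr\le\vr_0$,
$$
\|w_\vr\|^2\le A,\qquad K(w_\vr)\ge A-C\vr^{N-2}\ge A/2,\qquad P(w_\vr)\ge C_1\vr^\sigma.
$$
\end{lem}

\begin{proof}
Let $z=U_\vr-w_\vr=\min\{U_\vr,U_\vr(\delta)\}$. Since $|\nabla U(x)|\le C|x|^{1-N}$,
$$
\eta:=\langle U_\vr,z\rangle=\int_{|x|>\delta/\vr}|\nabla U|^2dx\le C\vr^{N-2},\qquad \|w_\vr\|^2=A-\eta.
$$
Write $w_\vr=(1-\theta)U_\vr$, where $\theta=z/U_\vr\in[0,1]$. Bernoulli's inequality gives
$$
(1-\theta(x))^p(1-\theta(y))^p\ge1-p\theta(x)-p\theta(y),\qquad (1-\theta)^{2^*}\ge1-2^*\theta.
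$$
For either choice of $K$, integration yields $K(w_\vr)\ge K(U_\vr)-K'(U_\vr)z$. Differentiating \eqref{sharp} at its point of equality $U_\vr$, we get $K'(U_\vr)z=k\langle U_\vr,z\rangle$. Therefore
$$
K(w_\vr)\ge A-k\eta.
$$
Finally, $w_\vr$ is the rescaling of $(U-U(\delta/\vr))_+$. So $P(w_\vr)\ge\vr^\sigma P\big((U-U(1))_+\big)$ for $\vr\le\delta$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.}
By Lemma \ref{Lmin} it suffices to exclude $c\ge c_*$. Suppose that $c\ge c_*$, let $0<\vr\le\vr_0$, and choose $t>0$ with $tw_\vr\in\cN$. Then
$$
c_*\le J(tw_\vr)\le At^2/2,\qquad At^k/2\le K(tw_\vr)\le\|tw_\vr\|^2\le At^2.
$$
So $t$ lies in a compact subinterval of $(0,\infty)$ that depends only on $k$. By Lemma \ref{Ltest},
$$
c_*\le J(tw_\vr)\le h(t)+Ct^k\vr^{N-2}-\frac{\lambda}{r}C_1t^r\vr^\sigma.
$$
Since $h\le c_*$, we conclude that
$$
\lambda\le C\vr^{N-2-\sigma}\qquad\mbox{for all }0<\vr\le\vr_0,
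$$
with $C$ and $\vr_0$ independent of $\lambda$. If $\sigma<N-2$, this fails for every $\lambda>0$ as $\vr\to0$. Otherwise it fails at $\vr=\vr_0$ when $\lambda$ is large. \hfill$\Box$

\section{\large Nonexistence in dimension three}

Here $N=3$, $p=6-\mu$, $1<q\le3$, and $x\cdot n>0$ on $\partial\Omega$, where $n$ is the outer normal. Let $u\ge0$ be a nontrivial solution of \eqref{P1}.

We have $V=|x|^{-\mu}\ast u^p\in L^{6/\mu}$, so $-\Delta u=au$ with $a=Vu^{4-\mu}+\lambda u^{q-1}\in L^{3/2}(\Omega)$. By the Brezis-Kato theorem \cite{BK}, \cite[Appendix B]{St}, an $H^1_0$ solution of such an equation lies in $L^\gamma(\Omega)$ for all $\gamma<\infty$. Hence $V$ is bounded, $u\in W^{2,\gamma}(\Omega)$ for all $\gamma<\infty$, and $u\in C^1(\overline\Omega)$. Put
$$
m=\int_\Omega(-\Delta u)\,dx=\int_{\partial\Omega}|\nabla u|\,dS>0.
$$

\begin{lem}\label{Llevel}
We have $\int_\Omega(u^2+u^4)\,dx\le Cm^2$, with $C$ depending only on $\Omega$ and $\mu$.
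\end{lem}

\begin{proof}
For $t>0$ let $\phi=\min\{(u-t)_+,t\}$ and $e(t)=|\{u>2t\}|$. Then
$$
\|\phi\|^2=\int_\Omega(-\Delta u)\phi\,dx\le tm,\qquad t^{9-2\mu}\cB(\phi,\phi)\le\cB(u^p,u^{p-1})\le m.
$$
The first bound and Sobolev's inequality give $e(t)\le Cm^3t^{-3}$. Next, average the identity
$$
|\phi|_2^2=\int\phi(x)\phi(x+y)\,dx+\tfrac12|\phi(\cdot+y)-\phi|_2^2
$$
over $|y|<R$. This gives
$$
t^2e(t)\le|\phi|_2^2\le CR^{\mu-3}\cB(\phi,\phi)+R^2\|\phi\|^2,
$$
and the choice $R=t^{-2}$ yields $e(t)\le Cmt^{-5}$. Consequently
\begin{align*}
\int_\Omega u^2dx&\le C\int_0^\infty t\min\{1,m^3t^{-3}\}\,dt\le Cm^2,\\
\int_\Omega u^4dx&\le C\int_0^\infty\min\{m^3,mt^{-2}\}\,dt\le Cm^2.\qedhere
\end{align*}
\end{proof}

\noindent{\bf Proof of Theorem \ref{T3}.}
Multiply \eqref{P1} by $x\cdot\nabla u$ and integrate. Since $u^p\in C^1_c(\R^3)$, the nonlocal term contributes $\frac1{2p}\frac d{dt}D(u(t\,\cdot))|_{t=1}=-\frac12D(u)$. We obtain the Poho\v zaev identity
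$$
\frac12\|u\|^2+\frac12\int_{\partial\Omega}(x\cdot n)|\nabla u|^2dS=\frac12D(u)+\frac{3\lambda}{q+1}|u|_{q+1}^{q+1}.
$$
We also have $\|u\|^2=D(u)+\lambda|u|_{q+1}^{q+1}$ and $u^{q+1}\le u^2+u^4$. The Cauchy-Schwarz inequality and Lemma \ref{Llevel} now give
$$
m^2\le C\int_{\partial\Omega}(x\cdot n)|\nabla u|^2dS=C\lambda\,\frac{5-q}{q+1}\,|u|_{q+1}^{q+1}\le C_1\lambda m^2.
$$
Hence $\lambda\ge1/C_1$. \hfill$\Box$

\section{\large Perturbation with concave and convex terms}

Now $0<q<1<s<2^*-1$. We keep $A$, $h$, $c_*$ and $w_\vr$ from Section 2, with $K=D$ and $k=2p$. Let $(\lambda_1,e_1)$ be the first Dirichlet eigenpair, with $0<e_1\le1$. The function $\uu=(\lambda/\lambda_1)^{1/(1-q)}e_1$ satisfies $-\Delta\uu\le\lambda\uu^q$.

\begin{lem}\label{Lminimal}
Assertions (1) and (2) of Theorem \ref{T4} hold. Every positive supersolution $v\in H^1_0(\Omega)$ of \eqref{P4} satisfies $v\ge\uu$.
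\end{lem}

\begin{proof}
Hopf's lemma, applied to $(-\Delta)^{-1}\min\{\lambda v^q,1\}\le v$, gives $v\ge te_1$ for some $t>0$. Any such bound implies $-\Delta v\ge\lambda t^qe_1$, and hence $v\ge(\lambda t^q/\lambda_1)e_1$. Iterating, we get $v\ge\uu$.

The map $(-\Delta)^{-1}f_\lambda$ preserves order. So its iterates starting from $\uu$ increase and stay below every positive supersolution. If one exists, they converge to the minimal positive solution $u_\lambda$, by dominated convergence in $L^{2N/(N+2)}$.

Let $\psi=(-\Delta)^{-1}1$. Then $f_\lambda(t\psi)\le C(t^{2p-1}+t^s+\lambda t^q)\le t$ if first $t$ and then $\lambda$ are small, so $t\psi$ is a supersolution. For large $\lambda$ we have $t^s+\lambda t^q>\lambda_1t$ for all $t>0$, and testing with $e_1$ excludes positive solutions. Let $\Lambda\in(0,\infty)$ be the supremum of the $\lambda$ that admit a positive solution. A solution for $\lambda'$ is a strict supersolution for every $\lambda<\lambda'$, and (1) and (2) follow.
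\end{proof}

Fix $\lambda<\lambda'<\Lambda$ and put $\ou=u_{\lambda'}\ge\uu$. Define $I(u)=\frac12\|u\|^2-F(u)$, where
$$
F(u)=\frac1{2p}D(u_+)+\int_\Omega\int_0^{u(x)}\big(t_+^s+\lambda\max\{t,\uu(x)\}^q\big)\,dt\,dx.
$$
The derivative $F'$ preserves order, equals $f_\lambda$ on $\{u\ge\uu\}$, and satisfies $F'(u)\ge\lambda\uu^q\ge-\Delta\uu$. So every critical point of $I$ lies above $\uu$ and solves \eqref{P4}.

On the closed convex set $\{u\le\ou\}$, the functional $F$ is bounded above, and it is weakly sequentially continuous by dominated convergence. Thus $I$ has a minimizer $u_0$ on this set. The function $v=(-\Delta)^{-1}F'(u_0)$ also lies below $\ou$, so $0\le I'(u_0)(v-u_0)=-\|v-u_0\|^2$. Hence $u_0$ is a critical point.

For $v\ge\uu$ and $w\ge0$ we have the exact expansion
\begin{equation}\label{exp}
\begin{gathered}
I(v+w)=I(v)+I'(v)w+\tfrac12\|w\|^2-R(w),\\
R(w)=\int_\Omega\big(VT_p+T_{s+1}+\lambda T_{q+1}\big)dx+\frac1{2p}\cB(g,g),
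\end{gathered}
\end{equation}
where $V=|x|^{-\mu}\ast v^p$, $g=(v+w)^p-v^p$, and $T_\gamma=\frac1\gamma((v+w)^\gamma-v^\gamma)-v^{\gamma-1}w\ge0$.

\begin{lem}\label{Lbarrier}
There are $\rho,\kappa>0$ such that $I(u)\ge I(u_0)+\kappa\rho^2$ whenever $\|(u-\ou)_+\|=\rho$.
\end{lem}

\begin{proof}
We first note that
$$
I(u)+I(\ou)\ge I(\min\{u,\ou\})+I(\max\{u,\ou\}).
$$
Indeed, the local terms on the two sides agree, and the nonlocal terms differ by $\frac1p\cB\big((u_+^p-\ou^p)_+,(\ou^p-u_+^p)_+\big)\ge0$. Since $I(\min\{u,\ou\})\ge I(u_0)$, it suffices to prove
\begin{equation}\label{claim}
I(\ou+w)-I(\ou)\ge\kappa\|w\|^2\qquad\mbox{for $w\ge0$ of small norm.}
\end{equation}
Let $\theta=\max\{q,p-1\}$ if $p<2$, and $\theta=q$ otherwise. Put $\kappa=(1-\theta)/4>0$.

Suppose that \eqref{claim} fails for $w_n=\rho_nz_n$, where $z_n\ge0$, $\|z_n\|=1$ and $\rho_n\to0$. We use \eqref{exp} with $v=\ou$. Here $I'(\ou)w=(\lambda'-\lambda)\int\ou^qw\ge0$, and $R(w)=o(\|w\|)$ because $F$ is $C^1$. Dividing by $\rho_n$ gives $\int\ou^qz_n\to0$, so $z_n\rightharpoonup0$. By Taylor's formula, $g\le C(\ou^{p-1}w+w^p)$ and
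$$
T_\gamma\le\tfrac{\gamma-1}2\,\ou^{\gamma-2}w^2\quad(1<\gamma<2),\qquad T_\gamma\le C(\ou^{\gamma-2}w^2+w^\gamma)\quad(\gamma\ge2).
$$

The terms of $R(w_n)$ with $\gamma\ge2$ are $o(\rho_n^2)$. This is because $z_n^2\rightharpoonup0$ in $L^{2^*/2}$, while $\ou^{s-1}\in L^{N/2}$ and, if $p\ge2$, $V\ou^{p-2}\in L^{N/2}$. Similarly $z_n^\tau\rightharpoonup0$ in $L^p$ gives $|\ou^{p-1}z_n|_\tau\to0$, so $\cB(g,g)=o(\rho_n^2)$.

For the terms with $\gamma<2$ we use Picone's inequality
$$
\int_\Omega\frac{f_{\lambda'}(\ou)}{\ou}\,w^2dx\le\|w\|^2.
$$
It follows by testing the equation for $\ou$ with $w^2/(\ou+\epsilon)$, $w\in C_c^\infty(\Omega)$, and applying Fatou's lemma. Since $f_{\lambda'}(\ou)\ge V\ou^{p-1}+\lambda\ou^q$, these terms add up to at most $\frac\theta2\rho_n^2$. Thus $I(\ou+w_n)-I(\ou)\ge(2\kappa-o(1))\rho_n^2$, a contradiction.
\end{proof}

\begin{lem}\label{Lenergy}
For small $\vr$ we have $\sup_{t\ge0}I(u_0+tw_\vr)<I(u_0)+c_*$, and $I(u_0+tw_\vr)\to-\infty$ as $t\to\infty$.
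\end{lem}

\begin{proof}
Use \eqref{exp} with $v=u_0$ and $w=tw_\vr$. Since $g\ge w^p$, Lemma \ref{Ltest} gives
$$
I(u_0+tw_\vr)-I(u_0)\le\frac A2t^2-\frac1{2p}\cB(g,g)\le\frac A2t^2-\frac A{4p}t^{2p}.
$$
It remains to consider $t$ in a fixed compact subinterval of $(0,\infty)$. On $B_\delta$ we have $u_0\ge\uu\ge b$ for a constant $b>0$. On $B_\vr$ we have $w\ge C_1\vr^{\frac{2-N}2}$ for small $\vr$, and therefore
$$
g\ge(b+w)^p-b^p\ge w^p+bw^{p-1}-b^p\ge w^p+\tfrac b2w^{p-1}\quad\mbox{on }B_\vr.
$$
The $|x-y|^{-\mu}dxdy$ measure of $B_\vr\times B_\vr$ is a constant times $\vr^{2N-\mu}=\vr^{(N-2)p}$. So $\cB(g,g)\ge D(w)+C_1\vr^{\frac{N-2}2}$. By Lemma \ref{Ltest}, for small $\vr$,
\[
I(u_0+tw_\vr)-I(u_0)\le h(t)+C\vr^{N-2}-C_1\vr^{\frac{N-2}2}<c_*.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{T4}.}
Only (3) remains. Fix $\vr$ as in Lemma \ref{Lenergy}. Take $t$ so large that $\tilde u=u_0+tw_\vr$ satisfies $I(\tilde u)<I(u_0)$ and $\|(\tilde u-\ou)_+\|>\rho$. Let $d$ be the infimum, over all paths from $u_0$ to $\tilde u$, of the maximum of $I$ on the path. By Lemmas \ref{Lbarrier} and \ref{Lenergy},
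$$
I(u_0)<d<I(u_0)+c_*.
$$
Since $d$ exceeds the values of $I$ at both endpoints, the Mountain Pass Theorem without the Palais-Smale condition \cite{Wi} gives a sequence with $I(u_n)\to d$ and $I'(u_n)\to0$. It is bounded, because $s+1<2p$ and so
$$
I(u)-\tfrac1{s+1}I'(u)u\ge\big(\tfrac12-\tfrac1{s+1}\big)\|u\|^2-C(1+\|u\|^{q+1}).
$$
We may assume that $u_n\to u$ weakly and a.e. For $\varphi\in C_c^\infty(\Omega)$, we have $(u_n)_+^p\to u_+^p$ weakly and $(u_n)_+^{p-1}\varphi\to u_+^{p-1}\varphi$ strongly in $L^\tau$. Hence $I'(u)=0$, and $u$ is a positive solution.

Suppose that $u=u_0$. Along a subsequence, $\|u_n-u_0\|^2\to a^2A$ with $a\ge0$, and $D((u_n)_+-u_0)\to\beta$. By \eqref{sharp} and $|(u_n)_+-u_0|\le|u_n-u_0|$, we have $\beta\le Aa^{2p}$. Apply Lemma \ref{Lsplit} to $(u_n)_+$. From $I'(u_n)u_n\to0=I'(u_0)u_0$ we get $\beta=a^2A$, and then $d=I(u_0)+a^2c_*$. Thus $0<a<1$, which contradicts $a^2\le a^{2p}$. So $u$ and $u_0$ are distinct positive solutions. \hfill$\Box$

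\end{document}
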